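# Polar-core vortex crystals and spin helices as the stable states of a driven quasi-two-dimensional spin-1 Bose-Einstein condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Modulating the scattering lengths of a polar spin-1 condensate is known to create a transient gas of polar-core vortices. We determine the stable patterns that can succeed this gas in a periodic box. We first obtain the interaction between the excited spin waves in closed form, including phonon exchange. Under explicit inequalities on this interaction, and for any number of resonant wave vectors, we prove that the weakly damped Gross-Pitaevskii equations have only two kinds of stable subharmonic pattern near threshold. One is a vortex-free spin helix. The other is a rhombic crystal of polar-core vortices and antivortices, of density $k^2\sin\theta/\pi^2$. For ferromagnetic interactions the two coexist, and almost every small perturbation ends in one of them. For weak antiferromagnetic interactions, as in sodium, only the crystal is stable. Within the amplitude equations, we also find the complete stability spectra of both patterns at any distance from threshold, with or without damping.

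## I. Introduction

Periodic modulation of a Bose-Einstein condensate amplifies the Bogoliubov modes at half the driving frequency and produces Faraday patterns [1,2]. Linear theory fixes their wavelength, but their geometry and lifetime are nonlinear questions. In scalar condensates, stable square patterns have been observed [3] and explained by two- and three-mode amplitude equations [4]. Secondary instabilities of stripes have recently been mapped numerically [5].

Less is known when the excited waves carry spin. Spin Faraday waves have been observed [6] and simulated [7] in binary mixtures, and the linear growth of spin waves under a modulated Zeeman field has been calculated [8]. Jose, Sah and Nath [9] modulated the scattering lengths of a quasi-two-dimensional (Q2D) polar spin-1 condensate. They found numerically a gas of polar-core vortices (PCVs), with density proportional to $k^2$ and Bessel spin correlations, where $k$ is the resonant wavenumber. This gas is transient, as are the textures later found from an antiferromagnetic initial state [10]. Reference [4] names the extension of its nonlinear theory to spinor condensates as a direction for future work.

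In this paper we develop that theory for the polar phase. We show that the PCVs can become permanent by forming a crystal, and that the only stable alternative near threshold is a helix without vortices. The proof covers the full damped Gross-Pitaevskii (GP) equations, with no truncation to a few modes.

Several ingredients have a history. Pair interactions of parametric waves are the subject of S-theory [11]. The helix and the crystal correspond to the travelling and alternating rolls of Hopf bifurcation [12], and to the plane waves and pinwheel crystals of models of the visual cortex [13]. Those works analyze the stability of prescribed planforms. The results that are new, to our knowledge, are the spin-1 interaction kernel, the exclusion of all other planforms for arbitrarily many modes, the spectra at finite drive, and the theorem for the GP equations.

Section II defines the model, and Sec. III derives the amplitude equations. Section IV constructs the two patterns and their spectra. Section V excludes their competitors, and Sec. VI carries the result over to the GP equations. Section VII verifies the hypotheses for both signs of the spin interaction. Sections VIII and IX discuss experiments and open questions.

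## II. Setup and Model

We set $\hbar=M=1$ and consider a Q2D condensate in a periodic box. Angle brackets denote spatial averages, and $\langle|\psi|^2\rangle=1$. We use Cartesian components $\psi=(w_x,w_y,\psi_0)$, with $\psi_{\pm1}=(\mp w_x+iw_y)/\sqrt2$. The energy per atom is

$$H=\Big\langle \tfrac12|\nabla\psi|^2+q|w|^2+\tfrac{c_0(t)}2|\psi|^4+\tfrac{c_1(t)}2\big(|\psi|^4-|\psi\cdot\psi|^2\big)\Big\rangle .\tag{1}$$

Here $q$ is the quadratic Zeeman shift, and the couplings include the mean density. Modulating $a_0$ or $a_2$, or both in phase or in antiphase, gives

$$c_j(t)=c_j-2\eta_j\cos2\omega t .$$

We take $\eta_1>0$, $c_0>0$ and $q>\max(0,-2c_1)$, so the undriven polar state $\psi=(0,0,1)$ is stable.

We include the usual number-conserving damping [14],

$$i\partial_t\psi=(1-i\gamma)\Big(\frac{\delta H}{\delta\psi^*}-\mu\psi\Big),\qquad \mu=\Big\langle\psi^*\!\cdot\frac{\delta H}{\delta\psi^*}\Big\rangle .\tag{2}$$

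At $\gamma=0$ this is the model of Ref. [9], up to a global phase. The polar state solves Eq. (2) for every drive. The equation is invariant under translations, the inversion $\mathbf r\to-\mathbf r$, and rotations and reflections of $w$.

With $E_K=K^2/2$, the spin and phonon frequencies are

$$\omega_K=\sqrt{(E_K+q)(E_K+q+2c_1)},\qquad \epsilon_K=\sqrt{E_K(E_K+2c_0)} .$$

The drive is tuned near a *shell* $\{\pm\mathbf k_1,\dots,\pm\mathbf k_n\}$, consisting of all wave vectors of the box with length $k>0$. The number $n$ is arbitrary. We define

$$A=E_k+q,\qquad B=A+2c_1,\qquad \Delta=\omega_k-\omega .$$

We assume throughout the generic nonresonance condition:

**(N)** No $\epsilon_K$ of the box equals $\omega_k$. If $\mathbf K\ne0$ is a sum of two shell vectors, $\epsilon_K$ is not a multiple of $2\omega_k$.

## III. Amplitude equations

We fix the global phase by writing

$$\psi_0=\big(1-\langle|w|^2+|\varphi|^2\rangle\big)^{1/2}+\varphi,\qquad \varphi=\varphi_R+i\varphi_I,\qquad\langle\varphi\rangle=0 .$$

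Let $w=(X+iY)/\sqrt2$ with real two-vectors $X,Y$, and set

$$s=|w|^2,\qquad P=X\cdot Y,\qquad G=c_0s+c_1Y^2 .$$

Then $w\cdot w=s-Y^2+iP$. The phonon field $\varphi$ is of second order in $w$. Through fourth order in $w$, the undriven energy is a constant plus

$$\begin{aligned}
H_2&=\big\langle\tfrac12X\cdot(\hat E+q)X+\tfrac12Y\cdot(\hat E+q+2c_1)Y+\varphi_R(\hat E+2c_0)\varphi_R+\varphi_I\hat E\varphi_I\big\rangle,\\
H_3&=2\langle\varphi_RG-c_1\varphi_IP\rangle,\\
H_4&=\big\langle\tfrac{c_0}2(s-\langle s\rangle)^2+c_1(s-\langle s\rangle)Y^2-\tfrac{c_1}2(Y^4+P^2)\big\rangle ,
\end{aligned}\tag{3}$$

where $\hat E=-\nabla^2/2$.

We take $\gamma$, $\Delta$, $\eta_j$ and $|w|^2$ to be small and of the same order, and put $\omega=\omega_k=\sqrt{AB}$ in all coefficients. At leading order,

$$X=\sqrt{2B/\omega}\;\mathrm{Re}(ae^{-i\omega t}),\qquad Y=\sqrt{2A/\omega}\;\mathrm{Im}(ae^{-i\omega t}).$$

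The slowly varying canonical amplitude $a(\mathbf r,t)\in\mathbb C^2$ contains only shell wave vectors. Define $N=a^*\!\cdot a$, $D=a\cdot a$ and $\tilde D=De^{-2i\omega t}$. Then

$$s=\frac{(A+c_1)N+c_1\mathrm{Re}\tilde D}{\omega},\qquad Y^2=\frac A\omega(N-\mathrm{Re}\tilde D),\qquad P=\mathrm{Im}\tilde D,$$

$$G=gN+g'\,\mathrm{Re}\tilde D,\qquad g=\frac{c_0(A+c_1)+c_1A}{\omega},\qquad g'=\frac{c_1(c_0-A)}{\omega}.$$

At each $\mathbf K\neq0$, with $E=E_K$, the phonons obey

$$\dot\varphi_R=E\varphi_I-c_1P,\qquad \dot\varphi_I=-(E+2c_0)\varphi_R-G .$$

Their forced response is

$$\varphi_R=-\frac{gN}{E+2c_0}+\frac{Eg'-2\omega c_1}{4\omega^2-\epsilon_K^2}\,\mathrm{Re}\tilde D,\qquad
\varphi_I=\frac{2\omega g'-c_1(E+2c_0)}{4\omega^2-\epsilon_K^2}\,\mathrm{Im}\tilde D .\tag{4}$$

Eliminating these linearly forced oscillators from the action contributes $H_3/2$, evaluated on Eq. (4). The time average of $H_4+H_3/2$ is

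$$H_{\rm int}=\tfrac12\sum_{\mathbf K}\big[U(K)|N_{\mathbf K}|^2+W(K)|D_{\mathbf K}|^2\big].$$

For $K\ne0$ the kernels are

$$U=\frac{c_0(A+c_1)^2}{\omega^2}+c_1-\frac{2g^2}{E+2c_0},$$

$$W=\frac{c_0c_1^2}{2\omega^2}-c_1+\frac{Eg'^2-4\omega c_1g'+c_1^2(E+2c_0)}{4\omega^2-\epsilon_K^2}.$$

At $K=0$ only the last term of $H_4$ contributes. Writing $V=U+W$, we find

$$U_0=-\frac{c_1A}{B},\qquad W_0=-\frac{c_1(A+c_1)}{B},\qquad V_0=-\frac{c_1(2A+c_1)}{B}.\tag{5}$$

In terms of these values, the kernels at $K\neq0$ simplify to

$$\boxed{\begin{aligned}
U(K)&=U_0\Big(1+\frac{c_1}{c_0}\Big)+\frac{g^2E}{c_0(E+2c_0)},\\
W(K)&=W_0+\frac{c_1^2E\,[\omega^2+A^2+(A-c_0/2)E]}{\omega^2(4\omega^2-\epsilon_K^2)} .
\end{aligned}}\tag{6}$$

The pole of $W$ describes two spin waves merging into a phonon, and is avoided by (N). We abbreviate $Z_2=Z(2k)$ for $Z=U,W,V$.

The drive adds $-2\eta_1\cos(2\omega t)\langle Y^2\rangle$ to the energy, whose average is $h\,\mathrm{Re}\langle D\rangle$. The modulation of $c_0$ enters only at higher order. Including the linear damping of Eq. (2), we obtain

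$$i\dot a=(\Delta-i\Gamma)a+ha^*+\Pi\big[(U\star N)a+(W\star D)a^*\big],\tag{7}$$

$$h=\eta_1A/\omega,\qquad\Gamma=\gamma(A+c_1).$$

Here $\Pi$ projects on the shell, and $Z\star$ multiplies each Fourier component by $Z(K)$. For $a_0$ modulation, $h$ is the spin-mode Floquet exponent of Ref. [9].

## IV. Helices and vortex crystals

### A. Standing waves

Let $h>\Gamma$ and $R=\sqrt{h^2-\Gamma^2}$, and choose $\chi$ so that $he^{-2i\chi}=-R+i\Gamma$. For a real two-vector field $f$, the amplitude $a=e^{i\chi}f$ is a steady solution of Eq. (7) precisely when

$$\Pi[(V\star f^2)f]=\nu f,\qquad \nu=R-\Delta .\tag{8}$$

Thus $f$ is a critical point, at fixed $\bar N=\langle f^2\rangle$, of

$$\mathcal E(f)=\sum_{\mathbf K}V(K)\,|(f^2)_{\mathbf K}|^2 .\tag{9}$$

We will use one geometric fact repeatedly. A sum of three shell vectors lies on the shell only if two of them cancel, because a closed equilateral quadrilateral is a rhombus. With $\alpha_j=\mathbf k_j\cdot\mathbf r$, this gives two families of solutions:

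$$\text{helix:}\quad f=\sqrt{\bar N}(\cos\alpha_1,\sin\alpha_1),\qquad \bar N=\frac{R-\Delta}{V_0},\tag{10}$$

$$\text{crystal:}\quad f=\sqrt{\bar N}(\cos\alpha_1,\cos\alpha_2),\qquad \bar N=\frac{R-\Delta}{V_0+V_2/4}.\tag{11}$$

Any two nonparallel shell vectors may serve as $\mathbf k_1,\mathbf k_2$. We call the angle between them $\theta$.

At leading order, $w$ is at all times a nonzero complex multiple of $f$. Hence $\psi_{\mp1}\propto f_x\pm if_y$, and the transverse spin density is $\mathbf F_\perp\propto\hat z\times f\,\sin(\chi-\omega t)$. Each simple zero of $f$ is therefore a PCV: the $m=\pm1$ components wind oppositely around a core of $m=0$ atoms.

The helix has no zeros. In the crystal, vortices and antivortices alternate at the intersections of two families of lines, each with spacing $\pi/k$. Their total density is

$$n_v=\frac{k^2\sin\theta}{\pi^2}.\tag{12}$$

For comparison, linear amplification of isotropic Gaussian noise in a square box gives the known mean density $k^2/4\pi$ of random waves [15]. The square crystal is denser than this gas by the factor $4/\pi$.

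### B. Stability at finite drive

Put $a=e^{i\chi}(f+u+iv)$ with real $u,v$. Linearizing Eq. (7) gives

$$\dot u=L_-v,\qquad \dot v=-L_+u-2\Gamma v,\tag{13}$$

$$L_+=-\nu+\mathcal M_V+2\mathcal T_V,\qquad L_-=2\Delta+\nu+\mathcal M_U-\mathcal M_W+2\mathcal T_W ,$$

where

$$\mathcal M_Zu=\Pi[(Z\star f^2)u],\qquad \mathcal T_Zu=\Pi[f\,Z\star(f\cdot u)] .$$

On the tangent space of the sphere $\langle f^2\rangle=\bar N$, the operator $L_+$ is one quarter of the constrained Hessian of $\mathcal E$. In the radial direction, $L_+f=2\nu f$.

For both patterns, $\mathcal M_Z$ and $\mathcal T_Z$ have a common eigenbasis that does not depend on $Z$. Multiplying out the trigonometric functions and keeping the shell terms gives the tables below, in which $\ell_\pm$ are the eigenvalues of $L_\pm$. Each table exhausts the $4n$ real dimensions.

**Table I. Crystal.** Here $Z_\pm=Z(|\mathbf k_1\pm\mathbf k_2|)$. In row 7, $l\ge3$, $j\in\{1,2\}$, $(e_1,e_2)=(\hat x,\hat y)$, $\beta$ is any phase, and $Z_\Sigma=Z(|\mathbf k_l+\mathbf k_j|)+Z(|\mathbf k_l-\mathbf k_j|)$.

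| | Eigenvector | $\mathcal M_Z/\bar N$ | $\mathcal T_Z/\bar N$ | $\ell_+/\bar N$ | $(\ell_--2\Delta)/\bar N$ |
|---|---|---|---|---|---|
| 1 | $(\cos\alpha_1,\cos\alpha_2)$ | $Z_0+Z_2/4$ | $Z_0+Z_2/4$ | $2V_0+V_2/2$ | $2V_0+V_2/2$ |
| 2 | $(\cos\alpha_1,-\cos\alpha_2)$ | $Z_0+Z_2/4$ | $Z_2/4$ | $V_2/2$ | $2U_0+V_2/2$ |
| 3 | $(\cos\alpha_2,\cos\alpha_1)$ | $Z_0+Z_2/4$ | $(Z_++Z_-)/2$ | $V_++V_-$ | $2U_0+U_2/2+W_++W_-$ |
| 4 | $(\cos\alpha_2,-\cos\alpha_1)$ | $Z_0+Z_2/4$ | $0$ | $0$ | $2U_0+U_2/2$ |
| 5 | $(\sin\alpha_1,0)$, $(0,\sin\alpha_2)$ | $Z_0-Z_2/4$ | $Z_2/4$ | $0$ | $2U_0+W_2$ |
| 6 | $(\sin\alpha_2,\pm\sin\alpha_1)$ | $Z_0-Z_2/4$ | $Z_\pm/2$ | $V_\pm-V_2/2$ | $2U_0+W_2/2+W_\pm$ |
| 7 | $e_j\cos(\alpha_l+\beta)$ | $Z_0$ | $Z_\Sigma/4$ | $V_\Sigma/2-V_2/4$ | $2U_0+V_2/4+W_\Sigma/2$ |

**Table II. Helix.** Here $\mathcal M_Z=\bar NZ_0$. In row 3, $\mathbf k'\ne\mathbf k_1$ is on the shell, $\alpha'=\mathbf k'\cdot\mathbf r+\beta$, and $Z'=Z(|\mathbf k'-\mathbf k_1|)$.

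| | Eigenvector | $\mathcal T_Z/\bar N$ | $\ell_+/\bar N$ | $(\ell_--2\Delta)/\bar N$ |
|---|---|---|---|---|
| 1 | $(\cos\alpha_1,\sin\alpha_1)$ | $Z_0$ | $2V_0$ | $2V_0$ |
| 2 | $(-\sin\alpha_1,\cos\alpha_1)$ | $0$ | $0$ | $2U_0$ |
| 3 | $(\cos\alpha',\sin\alpha')$ | $Z'/2$ | $V'$ | $2U_0+W'$ |

The rows with $\ell_+=0$ are spin rotations and translations. By Eq. (13), each row has the exponents

$$\lambda=-\Gamma\pm\sqrt{\Gamma^2-\ell_+\ell_-}.\tag{14}$$

For $\Gamma>0$, a pattern is asymptotically stable up to symmetry if $\ell_+\ell_->0$ in every row not generated by a symmetry. It is unstable if any product is negative.

For $\Gamma=0$, Eq. (7) conserves $\Delta\langle N\rangle+h\,\mathrm{Re}\langle D\rangle+H_{\rm int}$, whose second-order variation is $\langle uL_+u+vL_-v\rangle$. If all eigenvalues other than the symmetry zeros are positive, the pattern is a strict local minimum up to symmetry. It is then Lyapunov stable within Eq. (7) without any damping.

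## V. Competing patterns

Noise excites every mode of the shell, so we must also consider superpositions of arbitrarily many waves. For $j\ne l$, let $V^\pm_{jl}=V(|\mathbf k_j\pm\mathbf k_l|)$. We assume:

**(C)** $V_2>0$, and for all $j\neq l$,

$$V^\pm_{jl}>0,\qquad V^+_{jl}+V^-_{jl}>V_2,\qquad V^\pm_{jl}\ne V_2/2 .$$

The last requirement only removes borderline parameters. Section VII verifies the others for physical interactions.

**Theorem 1.** *Under (C), every critical point of $\mathcal E$ on the sphere $\langle f^2\rangle=1$ has a negative Hessian eigenvalue, except for the helices and the crystals that satisfy*

$$\min(V_+,V_-)>V_2/2 .\tag{15}$$

*These exceptions are local minima, nondegenerate up to symmetry.*

*Proof.* Tables I and II give the assertions about helices and crystals. It remains to exclude everything else.

Write $f_x+if_y=\sum_j(z_je^{i\alpha_j}+z_{-j}e^{-i\alpha_j})$ and define

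$$p_j=|z_j|^2+|z_{-j}|^2,\qquad m_j=|z_j|^2-|z_{-j}|^2,\qquad \xi_j=2z_jz_{-j}\in\mathbb C\simeq\mathbb R^2 .$$

Then $\mathbf x_j=(\xi_j,m_j)\in\mathbb R^3$ has length $p_j$, and the constraint is $\sum_jp_j=1$. The Fourier components of $f^2$ at $2\mathbf k_j$, $\mathbf k_j-\mathbf k_l$ and $\mathbf k_j+\mathbf k_l$ are, respectively,

$$z_jz_{-j}^*,\qquad z_jz_l^*+z_{-l}z_{-j}^*,\qquad z_jz_{-l}^*+z_lz_{-j}^* .$$

Therefore

$$\mathcal E=V_0+\frac{V_2}2\sum_j|\xi_j|^2+\sum_{j<l}\big[S_{jl}(p_jp_l+\xi_j\cdot\xi_l)+d_{jl}m_jm_l\big],\tag{16}$$

where $S_{jl}=V^-_{jl}+V^+_{jl}$ and $d_{jl}=V^-_{jl}-V^+_{jl}$. Condition (C) gives $S_{jl}>V_2$ and $S_{jl}>|d_{jl}|$.

Call $j$ occupied if $p_j>0$. We vary only occupied indices. For these, any small change of $\mathbf x_j$ is realized by a smooth change of $z_{\pm j}$.

If only one index is occupied, $\mathcal E=V_0+V_2|\xi|^2/2$ on the unit sphere in $\mathbb R^3$. Its critical points are the poles, which are helices, and the equator, which has a negative direction.

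Now suppose that at least two indices are occupied and that the Hessian is nonnegative. With a Lagrange multiplier $\kappa$, define $\beta_j=(\sum_{l\ne j}S_{jl}p_l-\kappa)/p_j$. Criticality means

$$(V_2+\beta_j)\xi_j+\sum_{l\ne j}S_{jl}\xi_l=0,\qquad \beta_jm_j+\sum_{l\neq j}d_{jl}m_l=0 .\tag{17}$$

Let $\delta p_j=\mathbf x_j\cdot\delta\mathbf x_j/p_j$. The second-order change of $p_j$ is $(|\delta\mathbf x_j|^2-\delta p_j^2)/2p_j$. For variations with $\sum_j\delta p_j=0$, the Hessian is thus $Q=Q_1+Q_2$, where

$$\begin{aligned}
Q_1&=\sum_j\big[(V_2+\beta_j)|\delta\xi_j|^2+\beta_j\delta m_j^2\big]+\sum_{j\ne l}\big[S_{jl}\delta\xi_j\cdot\delta\xi_l+d_{jl}\delta m_j\delta m_l\big],\\
Q_2&=\sum_{j\ne l}S_{jl}\delta p_j\delta p_l-\sum_j\beta_j\delta p_j^2 .
\end{aligned}$$

*Step 1: at most three indices are occupied.* Let hats denote division by the corresponding $p$. For two occupied indices, take $\delta\mathbf x_j=\hat{\mathbf x}_j$ and $\delta\mathbf x_l=-\hat{\mathbf x}_l$. The $\beta$ terms cancel. With $b=(\hat m_j^2+\hat m_l^2)/2\in[0,1]$,

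$$\begin{aligned}
\tfrac12Q&=V_2(1-b)-S_{jl}(1+\hat\xi_j\cdot\hat\xi_l)-d_{jl}\hat m_j\hat m_l\\
&\le-(S_{jl}-V_2)(1-b)-(S_{jl}-|d_{jl}|)b-S_{jl}\,\hat\xi_j\cdot\hat\xi_l .
\end{aligned}$$

The first two terms have a strictly negative sum. Hence $\xi_j\cdot\xi_l<0$ for any two occupied indices. A plane holds at most three mutually obtuse vectors. In addition, multiplying the first of Eqs. (17) by $\xi_j$ shows that $V_2+\beta_j>0$.

*Step 2: a second family of variations.* Take $\delta\xi_j=\Lambda\xi_j$ and $\delta m_j=\lambda'm_j$, with the same symmetric $2\times2$ matrix $\Lambda$ and the same number $\lambda'$ for all $j$. Equations (17) give $Q_1=0$. (Such null variations are familiar from low-rank optimization [16].) Moreover,

$$\delta p_j=(\xi_j\cdot\Lambda\xi_j+\lambda'm_j^2)/p_j .\tag{18}$$

Suppose these variations can produce $\delta p_j=-\delta p_l=1$, with all other $\delta p$ zero. Then

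$$Q=-2S_{jl}-\beta_j-\beta_l<-2(S_{jl}-V_2)<0,$$

which is a contradiction.

*Step 3: the remaining cases.* Three mutually obtuse vectors in a plane are pairwise linearly independent. A quadratic form can take arbitrary values on them, so Step 2 excludes three occupied indices.

For two occupied indices, say 1 and 2, Eqs. (17) and Step 1 make $\xi_1$ and $\xi_2$ antiparallel. Step 2 applies unless $(|\xi_1|^2,|\xi_2|^2)$ and $(m_1^2,m_2^2)$ are linearly dependent, that is, unless $|\hat m_1|=|\hat m_2|$.

If this common value is nonzero, put $d'=d_{12}\,\mathrm{sgn}(m_1m_2)$. Eliminating $\beta_1,\beta_2$ from Eqs. (17) gives

$$V_2p_1=(S_{12}+d')p_2,\qquad V_2p_2=(S_{12}+d')p_1 .$$

Hence $V_2=S_{12}+d'$, which equals $2V^+_{12}$ or $2V^-_{12}$. This is excluded by (C).

Thus $m_1=m_2=0$, and $\mathcal E=V_0+V_2(p_1^2+p_2^2)/2$. Criticality forces $p_1=p_2$. Up to translations and rotations or reflections of $f$, this is the crystal (11). ∎

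## VI. Selection in the Gross-Pitaevskii equations

Equation (7) is an asymptotic reduction. We now prove that its prediction near threshold holds for Eq. (2) itself. Let $\tau=\pi/\omega$ be the driving period. We call a solution *subharmonic* if $w(t+\tau)=-w(t)$ and $\varphi(t+\tau)=\varphi(t)$.

**Theorem 2.** *Fix the box, the shell, and the ratios $\Delta/\gamma>0$ and $\eta_0/\eta_1$. Assume (N), (C), $V_0\ne0$ and $V_0+V_2/4\neq0$. For every sufficiently small $\gamma>0$, the polar state loses stability at*

$$h_c=\sqrt{\Gamma^2+\Delta^2}\,[1+O(\gamma)] .$$

*Let $\sigma$ be the growth rate of the shell modes. For $h$ sufficiently close to $h_c$, the following statements hold.*

*(i) For $\sigma>0$, the helices (if $V_0>0$) and the crystals obeying Eq. (15) (if $V_0+V_2/4>0$) continue to exact subharmonic solutions of Eq. (2). These are asymptotically stable up to symmetry. Each crystal has stationary PCVs with exactly the density (12).*

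*(ii) Every other subharmonic solution in a neighborhood of the polar state, apart from that state itself, is linearly unstable.*

*(iii) Let $V_0>0$, and perturb the polar state by $\sqrt\sigma$ times a fixed smooth function. For almost every value of its component along the unstable modes, the solution converges to one of the states in (i), once $\gamma$ and then $\sigma>0$ are small enough.*

*Proof.* *Linear spectrum.* Each linear mode obeys

$$\dot X=\mathsf B(t)Y-\gamma\mathsf AX,\qquad\dot Y=-\mathsf AX-\gamma\mathsf B(t)Y .$$

For spin modes, $\mathsf A=E_K+q$ and $\mathsf B=\mathsf A+2c_1(t)$. For phonons, $\mathsf A=E_K$, $\mathsf B=\mathsf A+2c_0(t)$ and $(X,Y)=(-\varphi_I,\varphi_R)$. The function $y=Y\exp[\frac\gamma2\int(\mathsf A+\mathsf B)dt]$ satisfies

$$\ddot y+\big[\mathsf A\mathsf B+\tfrac\gamma2\dot{\mathsf B}-\tfrac{\gamma^2}4(\mathsf B-\mathsf A)^2\big]y=0 .$$

Write the bracket as $\Omega^2+\Omega\,b(t)$, where $\Omega$ is the undriven frequency. Uniformly in $K$, we have $b=b_1\cos2\omega t+O(\gamma^2)$ with $b_1=O(\gamma)$. The variable $y_+=\dot y-i\Omega y$ obeys $\dot y_+=-i\Omega y_++b\,\mathrm{Im}\,y_+$, so that

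$$\frac{d}{dt}|y_+|^2=b\,\mathrm{Im}\,y_+^2 .$$

For phonons and off-shell spin modes, (N) and the discreteness of the spectrum keep $|\Omega-\omega|$ bounded below. The equation $\dot\zeta-2i\Omega\zeta=-b_1\cos2\omega t$ then has a periodic solution $\zeta=O(\gamma)$. It follows that

$$\frac{d}{dt}\big[|y_+|^2+\mathrm{Im}(\zeta y_+^2)\big]=O(\gamma^2)|y_+|^2 .$$

Thus $y$ grows at a rate of at most $O(\gamma^2)$, whereas the damping factor removed from $Y$ has mean rate at least $\gamma\Omega$. All these modes decay.

On the shell, averaging the $2\times2$ system gives the exponents $-\Gamma\pm\sqrt{h^2-\Delta^2}+O(\gamma^2)$ near threshold. One crosses zero transversally at $h_c$, and the other stays near $-2\Gamma$.

*Reduction.* For $\gamma>0$, Eq. (2) is a semilinear parabolic equation. Let $\Phi$ be its time-$\tau$ map on $(w,\varphi)$, followed by $w\to-w$. This is a smooth equivariant map near zero in the Sobolev space $H^3$, and its fixed points are the subharmonic solutions. At threshold its linearization has the eigenvalue 1 on the space of real shell fields $f$. The rest of its spectrum lies strictly inside the unit circle.

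The center-manifold theorem [17] now provides, for nearby parameters, an equivariant invariant manifold of any prescribed finite smoothness, parametrized by $f$. It contains all small fixed points and attracts nearby orbits along stable fibers. Since $w\to-w$ is a symmetry, the reduced map is odd:

$$f\mapsto e^{\sigma\tau}f-\tau\,\mathcal C_\gamma(f)+O(|\sigma||f|^3+|f|^5),\tag{19}$$

where $\mathcal C_\gamma$ is a homogeneous cubic polynomial.

This polynomial is given by the third-order solvability condition. That condition involves the critical Floquet mode, its adjoint, and the second-order response. The first two converge as $\gamma\to0$ to those of the averaged $2\times2$ system, whose eigenvalues $0$ and $-2\Gamma$ are distinct on the scale $\gamma$. The second-order response contains only phonons at the finitely many nonzero sums of shell vectors. By (N), it converges to Eq. (4). The nonlinear terms containing $\gamma$ or $\eta_j$ vanish in the limit.

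The limit of $\mathcal C_\gamma$ can therefore be read from Eq. (7). At threshold $R=\Delta$, and the linear equations for $a=e^{i\chi}(f+iv)$ are $\dot f=2\Delta v$ and $\dot v=-2\Gamma v$. The critical coordinate is thus $f+(\Delta/\Gamma)v$. On the critical mode the cubic term adds $-\Pi[(V\star f^2)f]$ to $\dot v$, so

$$\lim_{\gamma\to0}\mathcal C_\gamma(f)=\frac\Delta\Gamma\,\Pi[(V\star f^2)f].\tag{20}$$

For $\sigma>0$, put $f=\sqrt\sigma\,\tilde f$. Equation (19) becomes a time step of length $\sigma\tau$ for a vector field that converges, in $C^1$ on bounded sets, to

$$-\nabla\Big[-\tfrac12\langle\tilde f^2\rangle+\frac{\Delta}{4\Gamma}\mathcal E(\tilde f)\Big].\tag{21}$$

The limit is taken first in $\sigma$ and then in $\gamma$.

*Statement (i).* At the listed zeros of (21), the Hessian is positive except along the symmetry directions of Tables I and II. Restrict Eq. (19) to fields having all the symmetries of the pattern. This removes the null directions:

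- For the crystal, row 5 is odd under $\mathbf r\to-\mathbf r$. Row 4 is odd under the translation $(\alpha_1,\alpha_2)\to(\alpha_1+\pi,\alpha_2)$ combined with $w_x\to-w_x$.
- For the helix, row 2 is odd under $\mathbf r\to-\mathbf r$ combined with $w_y\to-w_y$.

The implicit function theorem gives a fixed point. Its symmetry orbit is a manifold of fixed points that accounts for all neutral multipliers, and the other multipliers lie inside the unit circle. The orbit therefore attracts a neighborhood, whose size in $\tilde f$ is uniform, and no other fixed point lies in that neighborhood.

Inversion about any zero of Eq. (11), combined with $w\to-w$, is a symmetry of the exact crystal. Hence $w$ vanishes there at all times. The solution is $C^1$-close to its leading term, so $\psi_{\pm1}$ have no other zeros and retain their windings.

*Statement (ii).* Consider a sequence of nonzero fixed points $f=\rho\hat f$ that are not linearly unstable, with $\langle\hat f^2\rangle=1$. Let $\gamma\to0$, and let $\rho,\sigma\to0$ fast enough for the remainder in Eq. (19) to be negligible. The fixed-point equation bounds $\sigma/\rho^2$. Along a subsequence, $\hat f$ converges to a solution of Eq. (8) with multiplier $\hat\nu=\lim\Gamma\sigma/(\Delta\rho^2)$.

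The Jacobian minus the identity, divided by $\tau\rho^2$, converges to $-(\Delta/\Gamma)L_+$. Hence $L_+\ge0$. By Theorem 1, the limit is a helix or a crystal obeying Eq. (15). Its radial eigenvalue $2\hat\nu$ is nonnegative and, by hypothesis, nonzero. By the local uniqueness just proved, the fixed points eventually belong to (i). This proves (ii).

*Statement (iii).* If $V_0>0$, the potential in (21) is a coercive polynomial. Every trajectory of its gradient flow converges to a single critical point. The trajectories that converge to critical points with a negative Hessian eigenvalue fill a set of measure zero [18]. By Theorem 1, almost every trajectory therefore ends at a helix or at a crystal obeying Eq. (15).

Such a trajectory enters the uniform attracting neighborhood of (i) in a finite rescaled time. For small $\gamma$ and $\sigma$, so does the orbit of Eq. (19). Finally, the stable fiber through the initial state meets the center manifold at its critical component, up to $o(\sqrt\sigma)$. The solution of Eq. (2) thus has the same limit as that orbit. ∎

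## VII. Ferromagnetic and antiferromagnetic interactions

We now check the strict inequalities in (C), leaving aside the borderline case $V^\pm_{jl}=V_2/2$. The key identity is

$$E_{|\mathbf k_j+\mathbf k_l|}+E_{|\mathbf k_j-\mathbf k_l|}=4E_k=E_{2k}.$$

It reduces the main inequality to the subadditivity of $V$ as a function of $E$. For $\theta=\pi/2$ we have $V_+=V_-$, so (C) itself implies Eq. (15). Every shell of a square box contains perpendicular vectors, and hence admits a square crystal obeying Eq. (15).

### A. Weak spin-dependent interactions

Let $c_1\to0$ with the other parameters fixed and $\epsilon_K\ne2A$ at the sums of shell vectors. Equation (6) gives

$$V(K)\to\frac{c_0E}{E+2c_0}.$$

This function is positive, strictly concave and vanishes at $E=0$. It is therefore strictly subadditive, and (C) holds on any fixed shell for small enough $|c_1|$. Also $V_0+V_2/4>0$.

Inserting $E=2E_k(1-|\cos\theta|)$ in Eq. (15) gives the limiting range of stable crystal angles,

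$$\boxed{|\cos\theta|<\frac{E_k}{E_k+c_0}.}\tag{22}$$

Long-wavelength crystals must be almost square, while the range widens as $E_k$ grows.

By Eq. (5), $V_0$ and $c_1$ have opposite signs. For small $c_1<0$, the crystals coexist with stable helices. For small $c_1>0$, the helices are subcritical, and **the PCV crystals are the only stable subharmonic patterns near threshold**.

### B. Ferromagnetic interactions of any strength

For $-c_0<c_1<0$, both $U_0$ and $W_0$ are positive. The kernel $U$ is increasing and concave in $E$, with a positive limit at $E=0$, so it is strictly subadditive. If $|W-W_0|\le W_0/3$ for $E\le4E_k$, then $W$ is positive and subadditive too, and (C) follows.

A sufficient condition, valid for every shell and every such $c_1$, is

$$q\ge4(c_0+E_k).\tag{23}$$

Indeed, $A\ge4c_0+5E_k$ then implies

$$A+c_1\ge\tfrac34A,\qquad \tfrac12A^2\le\omega^2\le A^2,\qquad E+2c_0\le\tfrac45A,\qquad |c_1|E\le\tfrac1{20}A^2 .$$

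Equations (5) and (6) therefore give

$$\frac{|W-W_0|}{W_0}=\frac{|c_1|E\,[\omega^2+A^2+(A-c_0/2)E]}{A(A+c_1)(4\omega^2-\epsilon_K^2)}\le\frac{0.05\times2.8}{0.75\times1.36}<\frac13 .$$

All of Theorem 2 applies when (N) holds. Moreover, every entry in the last columns of Tables I and II is positive. Within Eq. (7), the helices and the crystals obeying Eq. (15) are then stable for **all** $\Delta\ge0$ and $h>\sqrt{\Gamma^2+\Delta^2}$, including the undamped case.

## VIII. Experimental considerations

The ratios $c_1/c_0$ quoted in Ref. [9] are $0.036$ for $^{23}$Na, $-0.004$ for $^{87}$Rb and $-0.46$ for $^{7}$Li. Both ferromagnetic species are covered by Eq. (23).

For sodium, take $E_k=q=c_0$ and a shell of four vectors at right angles. Equations (5) and (6) give

$$V_0\simeq-0.070c_0,\qquad V_\pm\simeq0.466c_0,\qquad V_2\simeq0.641c_0 .$$

Condition (C) holds, and $V_0+V_2/4\simeq0.090c_0>0$. The square crystal is therefore the unique stable subharmonic pattern near threshold, up to symmetry. Row 6 of Table I gives $\ell_-\simeq2\Delta-0.123c_0\bar N$, so within Eq. (7) it stays stable until $R\simeq2.5\Delta$.

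The radially averaged transverse spin correlation cannot identify these states, because it equals $J_0(k\rho)$ for every field on the shell. The vortex density does distinguish them. So does the correlation before angular averaging, which for the crystal is

$$\frac{\langle\mathbf F_\perp(\mathbf r+\boldsymbol\rho)\cdot\mathbf F_\perp(\mathbf r)\rangle}{\langle\mathbf F_\perp^2\rangle}=\frac{\cos\mathbf k_1\cdot\boldsymbol\rho+\cos\mathbf k_2\cdot\boldsymbol\rho}2$$

at leading order and does not decay.

The drive must resolve a single shell, so $h$, $\Delta$ and $\Gamma$ must be small compared with the neighboring mode spacings. The results at finite drive concern Eq. (7), and presume that modes off the shell stay empty. This can fail once the nonlinear frequency shift exceeds both their damping and their detuning. For example, the process $(\mathbf k_1,\mathbf k_2)\to(0,\mathbf k_1+\mathbf k_2)$ is nearly resonant in the square crystal when $|c_1|\ll q$. Theorem 2 includes all such modes.

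## IX. Summary and Outlook

We have carried the theory of the driven polar spin-1 condensate from its transient vortex gas to its stable nonlinear states. A positive, subadditive interaction between spin waves leaves only two candidates, however many modes are resonant: the spin helix and the PCV crystal. In the weakly damped GP equations near threshold, a ferromagnetic condensate almost surely either loses all its vortices or orders them into a lattice of density $k^2\sin\theta/\pi^2$. With weak antiferromagnetic interactions, only the lattice is stable.

The proof is for a fixed periodic box and phenomenological damping. It does not describe the infinite plane, hard walls, or the long-time evolution of noise without damping. For $c_1>0$ it does not exclude escape to large amplitude along the subcritical helix. The relative sizes of the helix and crystal basins, and the long-wavelength stability of the crystal, remain open.

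## References

[1] K. Staliunas, S. Longhi, and G. J. de Valcárcel, Phys. Rev. Lett. **89**, 210406 (2002).

[2] P. Engels, C. Atherton, and M. A. Hoefer, Phys. Rev. Lett. **98**, 095301 (2007).

[3] N. Liebster *et al.*, Phys. Rev. X **15**, 011026 (2025).

[4] K. Fujii *et al.*, Phys. Rev. A **109**, L051301 (2024); arXiv:2309.03829.

[5] P. Manna, S. I. Mistakidis, P. G. Kevrekidis, K. Staliunas, and P. K. Mishra, arXiv:2612.34926.

[6] R. Cominotti *et al.*, Phys. Rev. Lett. **128**, 210401 (2022).

[7] M. Wang, J. Wang, Y. Li, F. Dalfovo, and C. Qu, arXiv:2505.17409.

[8] Y. Imaeda, K. Fujimoto, and Y. Kawaguchi, arXiv:2107.09924.

[9] S. M. Jose, K. Sah, and R. Nath, Phys. Rev. A **108**, 023308 (2023); arXiv:2305.12385.

[10] V. Kargudri, S. M. Jose, and R. Nath, arXiv:2510.08087.

[11] V. S. L'vov, *Wave Turbulence Under Parametric Excitation* (Springer, 1994).

[12] M. Silber and E. Knobloch, Nonlinearity **4**, 1063 (1991).

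[13] M. Kaschube, M. Schnabel, and F. Wolf, arXiv:0801.3651; W. Keil and F. Wolf, arXiv:1104.1946.

[14] S. Choi, S. A. Morgan, and K. Burnett, Phys. Rev. A **57**, 4057 (1998); M. Tsubota, K. Kasamatsu, and M. Ueda, Phys. Rev. A **65**, 023603 (2002).

[15] M. V. Berry and M. R. Dennis, Proc. R. Soc. A **456**, 2059 (2000); F. Dalmao, I. Nourdin, G. Peccati, and M. Rossi, arXiv:1608.05631. For quenched spinor condensates, see A. Lamacraft, Phys. Rev. Lett. **98**, 160404 (2007).

[16] S. Burer and R. D. C. Monteiro, Math. Program. **95**, 329 (2003).

[17] G. Iooss, *Bifurcation of Maps and Applications* (North-Holland, 1979); D. Henry, *Geometric Theory of Semilinear Parabolic Equations* (Springer, 1981); P. Chossat and R. Lauterbach, *Methods in Equivariant Bifurcations and Dynamical Systems* (World Scientific, 2000).

[18] Convergence is Łojasiewicz's theorem for analytic gradient flows; see P.-A. Absil, R. Mahony, and B. Andrews, SIAM J. Optim. **16**, 531 (2005). The measure-zero statement follows from the center-stable manifold theorem and a countable covering, as in I. Panageas and G. Piliouras, arXiv:1605.00405.
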